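\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fi}{\mathcal{F}}

\begin{document}

\begin{frontmatter}

\title{Telescopers on planar differential foliations: a short proof and a correction of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y(x,h)$ be a general solution of a rational differential equation $y'=F(x,y)$ with no rational first integral, and let $I(x,h)=\int G(x,y(x,h))\,dx$ with $G$ rational. Combot's structure theorem asserts that if $I$ is differentially algebraic in $h$, then it satisfies a linear equation with constant coefficients of a prescribed shape, called a telescoper. We give an elementary argument which works along a single transcendental solution and needs neither differential Galois theory nor the classification of first integrals. It proves the theorem as stated when the equation has a Darbouxian or Liouvillian first integral. For every other equation the statement is false, the integral of $\partial_yF$ being a counterexample. The same argument shows that this is the only obstruction: the stated conclusion holds once a unique constant multiple of $\ln\partial_hy$ is subtracted from $I$.
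\end{abstract}

\end{frontmatter}

\section{Introduction}

We study integrals along the solutions of a differential equation
\begin{equation}\label{eqode}
\partial_x y=F(x,y),\qquad F\in\CC(x,y).
\end{equation}
Put $D=\partial_x+F\partial_y$. A first integral is a non constant, locally defined analytic function $\Fi(x,y)$ with $D\Fi=0$. In the terminology of \cite{ChezeCombot}, it is
\begin{itemize}
\item rational if $\Fi\in\CC(x,y)$;
\item $k$-Darbouxian if $(\partial_y\Fi)^k\in\CC(x,y)$, and Darbouxian if this holds for some $k\geq1$;
\item Liouvillian if $\partial_y^2\Fi/\partial_y\Fi\in\CC(x,y)$;
\item Riccati if it is the quotient of two independent solutions of an equation $\partial_y^2v=Rv$ with $R\in\CC(x,y)$.
\end{itemize}
Each class is contained in the next. These are the classes that occur in Casale's classification \cite{Casale}. \textbf{Throughout, equation \eqref{eqode} has no rational first integral.}

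Let $y(x,h)$ be a general solution, that is, a family of solutions analytic on a polydisc with $\partial_hy\not\equiv0$. For $G\in\CC(x,y)$, set
$$I(x,h)=\int G(x,y(x,h))\,dx.$$
As in \cite[Section 3.4]{Combot}, this integral is taken up to addition of a function of $h$. All statements are local near a general point. We call $I$ \emph{differentially algebraic} if
$$P(I,\partial_hI,\dots,\partial_h^nI)=0$$
for a polynomial $P$ whose coefficients lie in $\mathcal{O}(h)[x,y,\partial_hy,\partial_h^2y,\dots]$ and are not all zero as functions of $(x,h)$. Here $\mathcal{O}(h)$ is the ring of holomorphic functions of $h$. A \emph{telescoper} for $I$ is an identity
$$LI=(\partial_hy)^{\operatorname{ord}L}\,H(x,y),\qquad L\in\CC[\partial_h]\setminus\{0\},\quad H\in\CC(x,y).$$

\begin{thm}\label{thm1}
Let $I$ be differentially algebraic. After a change of the parameter $h$, the following holds.
\begin{itemize}
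\item If \eqref{eqode} has a $k$-Darbouxian first integral, then $I$ has a telescoper with $L\in\CC[\partial_h^k]\partial_h^j$ and $0\leq j<k$.
\item If \eqref{eqode} has a Liouvillian first integral but no Darbouxian one, then $I$ has a telescoper with $L=\partial_h^j$ and $j\in\mathbb{N}$.
\item If \eqref{eqode} has no Liouvillian first integral, then for some $c\in\CC$ the integral $I-c\ln\partial_hy$ has a telescoper with $L=\partial_h^j$ and $j\in\{0,1\}$.
\end{itemize}
\end{thm}

The first two items are those of Combot's structure theorem \cite[Theorem 1]{Combot}. The third covers his two other cases, where the simplest first integral is Riccati or $y$ is differentially transcendental. It is stated in \cite{Combot} with $c=0$. \textbf{We do not prove that version, because it is false.} Indeed,
$$I=\ln\partial_hy=\int(\partial_yF)(x,y(x,h))\,dx\quad\text{satisfies}\quad \partial_hy\,\partial_hI-\partial_h^2y=0,$$
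and we show in Section 3 that this integral has no telescoper of any order when there is no Liouvillian first integral. More precisely, the constant $c$ is unique, and a telescoper for $I$ exists exactly when $c=0$. Theorem \ref{thm1} therefore yields the original conclusion in every instance where that conclusion is true.

The gap in \cite[Section 2]{Combot} is the assertion that $\partial_hI/\partial_hy$ is invariant under the Galois transformations. Besides changing the parameter, such a transformation can add a function of $h$ to $I$. For instance, replacing $y(x,h)$ by $y(x,\varphi(h))$ in $I=\ln\partial_hy$ gives $I(x,\varphi(h))+\ln\varphi'(h)$.

The proof in \cite{Combot} first finds a linear relation with coefficients in $\mathcal{O}(h)$. It then normalizes this relation in each of four cases, using a description of the Galois transformations of $h$ which rests on Casale's classification. We instead fix one value of $h$ at the outset. The linear relation then has constant coefficients automatically, and the first two items follow by extracting one coefficient from it. The third item needs only substitutions $h\mapsto 2h+bh^2+\cdots$, which we construct by hand.

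Several ingredients come from earlier work. The passage to a linear relation is the theorem of Ostrowski and Kolchin \cite{Ostrowski,Kolchin}, which we reprove in a few lines. A form of it is also the first step in \cite{Combot}. The Wronskians used to choose the solution are the extactic curves of \cite{Pereira}. Variational equations along one solution are a standard tool \cite{MRS,CasaleWeil,ChezeCombot}. Bounding the order by looking at the second coefficient of a minimal relation is the idea of the Riccati case in \cite{Combot}. A related principle, that a rational transverse differential equation forces a Liouvillian first integral, is used for webs in \cite{FazoliPereira}.

\section{Structure Theorem}

We write $F_y$, $F_{yy}$, $G_y$ for partial derivatives. Let us recall the usual criteria for first integrals \cite{Singer,ChezeCombot}. A function $U\neq0$ equals $\partial_y\Fi$ for some first integral $\Fi$ exactly when $U(dy-F\,dx)$ is closed, that is, when $DU+F_yU=0$. Taking $r=U^k$, we see that a $k$-Darbouxian first integral exists if and only if
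\begin{equation}\label{eqD}
Dr+kF_yr=0\quad\text{for some } r\in\CC(x,y)^*.
\end{equation}
Taking $R=\partial_yU/U$, a Liouvillian first integral exists if and only if
\begin{equation}\label{eqL}
DR+F_yR+F_{yy}=0\quad\text{for some } R\in\CC(x,y).
\end{equation}
Indeed, \eqref{eqL} says that $R\,dy-(F_y+FR)\,dx$ is closed, so that it is locally of the form $d\ln U$. Finally, $\partial_x\partial_hy=F_y\,\partial_hy$ gives, for rational $H$,
\begin{equation}\label{eqweight}
\partial_x\big(H\,(\partial_hy)^l\big)=(DH+lF_yH)\,(\partial_hy)^l.
\end{equation}

Let $\mathcal{M}$ be the field of germs of meromorphic functions of $x$ at a point. Its derivation is denoted by a prime, and its constants are $\CC$.

\begin{lem}[Ostrowski]\label{lemO}
Let $E\subset\mathcal{M}$ be a differential field containing $\CC$, and let $w_1,\dots,w_n\in\mathcal{M}$ have their derivatives in $E$. If the $w_i$ are algebraically dependent over $E$, then $\sum c_iw_i\in E$ for some $c_i\in\CC$, not all zero.
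\end{lem}

\begin{proof}
Extend the derivation of $E$ to a derivation $\delta$ of $E[X_1,\dots,X_n]$ by $\delta X_i=w_i'$. It commutes with each $\partial/\partial X_i$. Among the non zero polynomials vanishing at $(w_1,\dots,w_n)$, take a monic $Q$ with least leading monomial for a graded order. Then $\delta Q$ vanishes at the same point and has only smaller monomials, so $\delta Q=0$. Some iterated partial derivative of $Q$, possibly $Q$ itself, has degree exactly one. Write it as $e+\sum c_iX_i$. It is also killed by $\delta$, which means that $c_i'=0$ and $(e+\sum c_iw_i)'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $k$ be the least integer satisfying \eqref{eqD}, with $k=\infty$ if there is none. Non minimal values in the first item are treated below. If there is a Liouvillian first integral $\Fi$, choose it $k$-Darbouxian when $k<\infty$, and take $\Fi(x,y(x,h))$ as the new parameter. Then $\partial_hy=1/U$ with $U=\partial_y\Fi$. By the chain rule, $I$ remains differentially algebraic. Let $P$ be a relation for it.

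In each case it suffices to prove the $x$-derivative of the announced identity. Its two sides then differ by a function $f(h)$, which is removed by subtracting from $I$ a solution $g(h)$ of $Lg=f$.

\medskip
\textbf{Restriction to one solution.} The constants of $D$ in $\CC(x,y)$ are $\CC$. Hence, for each $N$, the Wronskian $W_N$ with respect to $D$ of the monomials of degree at most $N$ is a non zero rational function. Countably many proper analytic subsets cannot cover a polydisc. So we can choose $(x_0,h_0)$ where $F$ and $G$ are regular and where $\partial_hy$, one coefficient of $P$, and all the $W_N(x,y(x,h))$ are non zero. The solution $y(x,h_0)$ is transcendental, because a polynomial relation of degree $N$ would make $W_N$ vanish along it.

Translate $h$ so that $h_0=0$, and expand with coefficients in $\mathcal{M}$, taken at $x_0$:
$$Y=y(x,h)=\sum y_mh^m,\qquad G(x,Y)=\sum g_mh^m,\qquad I=\sum I_mh^m.$$
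By transcendence, we may identify the differential field $K=\CC(x,y_0)$ with $(\CC(x,y),D)$. Put
$$u=y_1\neq0,\qquad z_m=y_m/u,\qquad \LL_m=K(y_1,\dots,y_m),\qquad \LL=\bigcup_m\LL_m.$$
Expanding $Y'=F(x,Y)$ gives
\begin{equation}\label{eqvar}
u'=F_yu,\qquad y_m'=F_yy_m+p_m(y_1,\dots,y_{m-1})\quad(m\geq2),
\end{equation}
where $p_m$ is a polynomial over $K$ and $p_2=\frac12F_{yy}u^2$. In particular $z_m'\in\LL_{m-1}$ and $z_2'=\frac12F_{yy}u$. Likewise $I_m'=g_m\in K[y_1,\dots,y_m]$, with $g_0=G$ and $g_1=G_yu$.

Setting $h=0$ in $P$ shows that $I_0,\dots,I_n$ are algebraically dependent over $\LL$. Applying Lemma \ref{lemO} and differentiating, we obtain
\begin{equation}\label{eqrel}
c_lg_l+\dots+c_0g_0=w',\qquad c_i\in\CC,\quad c_l=1,\quad w\in\LL.
\end{equation}

\medskip
\textbf{Extracting a coefficient.} The degree of $u$ over $K$ is $k$. Indeed, let $u^d+\dots+a_0=0$ be a minimal equation over $K$. Differentiating it and subtracting $dF_y$ times the equation gives $Da_0=dF_ya_0$. Thus $1/a_0$ satisfies \eqref{eqD} with index $d$, and $d\geq k$. Conversely, if $k<\infty$ then $u^k=U^{-k}\in K$.

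It follows that $K(u)=\bigoplus_{i\bmod k}Ku^i$ if $k<\infty$, while $K(u)$ embeds in the field of Laurent series $K((u))$ if $k=\infty$. In both cases the derivation acts term by term, by $(au^i)'=(Da+iF_ya)u^i$. So the map
$$\pi_l:K(u)\longrightarrow Ku^l$$
which keeps only the term in $Ku^l$ commutes with the derivation.

\medskip
\textbf{The Darbouxian and Liouvillian cases.} Here $\partial_hy=1/U$ and $R=\partial_yU/U$ is rational. For rational $a$ we thus have
\begin{equation}\label{eqdh}
\partial_h\big(a\,(\partial_hy)^i\big)=(\partial_ya-iRa)\,(\partial_hy)^{i+1}.
\end{equation}
Hence $y_i,g_i\in Ku^i$ and $\LL=K(u)$. Write $i\equiv l$ for congruence modulo $k$, meaning equality if $k=\infty$. Applying $\pi_l$ to \eqref{eqrel} gives
$$\sum_{i\equiv l}c_ig_i=(Hu^l)',\qquad H\in K.$$
With $L=\sum_{i\equiv l}c_i\,\partial_h^i/i!$, this says that
$$L\big(G(x,Y)\big)-\partial_x\big(H(x,Y)(\partial_hy)^l\big)$$
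vanishes at $h=0$. By \eqref{eqweight} and \eqref{eqdh}, and since $(\partial_hy)^k$ is rational in $x,Y$ when $k<\infty$, this expression equals $A(x,Y)(\partial_hy)^l$ for some rational $A$. As $y_0$ is transcendental, $A=0$. This proves the second item, and the first one for the minimal $k$.

If $r_1$ satisfies \eqref{eqD} with another index $k_1$, then $r_1u^{k_1}$ is a non zero constant, so $k$ divides $k_1$. Write $L=Q(\partial_h^k)\partial_h^j$ with $0\leq j<k$. The polynomial $Q(T)$ divides $\prod_{\zeta^{k_1/k}=1}Q(\zeta T)\in\CC[T^{k_1/k}]$. Apply the quotient, evaluated at $T=\partial_h^k$, to the telescoper. By \eqref{eqdh}, the result is a telescoper with operator in $\CC[\partial_h^{k_1}]\partial_h^j$.

\medskip
\textbf{The case without Liouvillian first integral.} Now $k=\infty$, so $u$ is transcendental over $K$. Moreover $z_2\notin K(u)$. Otherwise, writing $\pi_1z_2=au$, we would get $Da+F_ya=\frac12F_{yy}$, and $R=-2a$ would satisfy \eqref{eqL}. By Lemma \ref{lemO}, $y_2$ is therefore transcendental over $K(u)$.

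\smallskip
\emph{Step 1. For each $b\in\CC$, there are a series $\varphi=2h+bh^2+\cdots\in\CC[[h]]$ and a differential $K$-endomorphism $\sigma$ of $\LL$, preserving each $\LL_m$, such that $\sum\sigma(y_m)h^m=Y\circ\varphi$.}

For any $\varphi=2h+\sum_{m\geq2}\varphi_mh^m$, the series $Y\circ\varphi=\sum\tilde y_mh^m$ is a formal solution of \eqref{eqode} with constant term $y_0$. So the $\tilde y_m$ also satisfy \eqref{eqvar}. We have $\tilde y_1=2u$ and, for $m\geq2$,
$$\tilde y_m=2^my_m+\dots+\varphi_mu,$$
where the omitted terms are a $\CC$-linear combination of $y_2,\dots,y_{m-1}$ depending only on $\varphi_2,\dots,\varphi_{m-1}$. Start with $\sigma u=2u$, and suppose $\sigma$ is defined on $\LL_{m-1}$ with $\sigma y_i=\tilde y_i$ for $i<m$.

If $y_m$ is transcendental over $\LL_{m-1}$, as it is for $m=2$, choose $\varphi_m$ freely and set $\sigma y_m=\tilde y_m$. This element is transcendental too, and by \eqref{eqvar} the extension commutes with the derivation. Otherwise $y_m\in\LL_{m-1}$, by Lemma \ref{lemO} applied to $z_m$. Then $\sigma y_m-\tilde y_m$ solves $v'=F_yv$, so it is a constant multiple of $u$, and one choice of $\varphi_m$ makes it zero. This completes the induction.

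\smallskip
\emph{Step 2. If $l$ is minimal in \eqref{eqrel}, the relation is $g_l=w'$ with $l\in\{0,1\}$.}

Since $\sigma$ fixes $K$, we have $\sum\sigma(g_m)h^m=G(x,Y\circ\varphi)=\sum g_m\varphi^m$. So $\sigma g_0=g_0$ and, for $m\geq1$,
$$\sigma g_m=2^mg_m+(m-1)2^{m-2}b\,g_{m-1}+\cdots,$$
where the dots are a $\CC$-linear combination of $g_i$ of lower index. If $l\geq1$, applying $\sigma-2^l$ to \eqref{eqrel} gives the shorter relation
$$2^{l-2}\big((l-1)b-2c_{l-1}\big)g_{l-1}+\cdots=(\sigma w-2^lw)'.$$
By minimality, $(l-1)b=2c_{l-1}$ for every $b$. Hence $l=1$ and $c_0=0$.

\smallskip
\emph{Step 3. There is $c\in\CC$, with $c=0$ if $l=0$, such that $w-2cz_2\in K(u)$.}

Suppose $w\notin K(u)$, and let $m\geq2$ be least with $w\in\LL_m=\LL_{m-1}(z_m)$. Then $w$ and $z_m$ lie outside $\LL_{m-1}$, are algebraically dependent over it, and have their derivatives in it. Lemma \ref{lemO} gives $w-az_m\in\LL_{m-1}$ with $a\in\CC^*$. Since $\sigma g_l=2^lg_l$, the element $\sigma w-2^lw$ is a constant. Since $\sigma z_m\in2^{m-1}z_m+\LL_{m-1}$, we deduce that
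$$a\,(2^{m-1}-2^l)\,z_m\in\LL_{m-1}.$$
Thus $m=l+1$, which forces $l=1$ and $m=2$. Take $c=a/2$.

\smallskip
To conclude, write $\pi_l(w-2cz_2)=Hu^l$ and apply $\pi_l$ to the identity $(w-2cz_2)'=g_l-cF_{yy}u$. For $l=0$ we get $DH=G$, which is the $x$-derivative of $I=H$. For $l=1$ we get
\begin{equation}\label{eqc}
DH+F_yH=G_y-cF_{yy}.
\end{equation}
By \eqref{eqweight}, this gives the $x$-derivative of $\partial_h(I-c\ln\partial_hy)=H\,\partial_hy$.
\end{proof}

Differentiating $DH=G$ in $y$ gives \eqref{eqc} for $\partial_yH$, with $c=0$. So the third item reduces to a single linear equation. The resulting formula for $I$ is, for $c=0$, the one noted in \cite[Section 2]{Combot}.

\begin{cor}\label{cor1}
Assume that \eqref{eqode} has no Liouvillian first integral. Then $I$ is differentially algebraic if and only if \eqref{eqc} has a solution $(H,c)\in\CC(x,y)\times\CC$. In that case
$$I=c\ln\partial_hy+\int^{(x,y(x,h))}(G-cF_y-FH)\,dx+H\,dy,$$
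where the rational $1$-form under the integral is closed.
\end{cor}

\begin{proof}
Necessity has just been proved. Conversely, \eqref{eqc} says that the form is closed, and a primitive $J$ satisfies $DJ=G-cF_y$. The formula follows by differentiating in $x$. Differentiating it in $h$ and clearing denominators shows that $I$ is differentially algebraic.
\end{proof}

\section{Existence of a telescoper}

\subsection{The logarithmic term}

The constant $c$ cannot be avoided, even by allowing telescopers of higher order.

\begin{prop}\label{prop1}
Assume that \eqref{eqode} has no Liouvillian first integral and that $I$ is differentially algebraic. The constant $c$ of Theorem \ref{thm1} is unique, and $I$ has a telescoper for some choice of the parameter if and only if $c=0$. For $G=F_y$ we have $c=1$.
\end{prop}

\begin{proof}
Any constant admissible in Theorem \ref{thm1} satisfies \eqref{eqc} for some $H$, and this equation does not involve the parameter. Two solutions with different constants would give, after subtraction and scaling, a solution of \eqref{eqL}. So $c$ is unique. For $G=F_y$, the pair $(H,c)=(0,1)$ is a solution.

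If $c=0$, Theorem \ref{thm1} provides a telescoper. Conversely, a telescoper gives a relation \eqref{eqrel} with $w\in K(u)$. Take $l$ minimal among these relations. As $\sigma$ preserves $K(u)$, Step 2 applies unchanged and gives $g_l=w'$ with $l\leq1$ and $w\in K(u)$. Applying $\pi_l$ yields $DH=G$ or $DH+F_yH=G_y$. In both cases $c=0$.
\end{proof}

\subsection{The Airy foliation}

The following counterexample to the original statement can be checked without the proof of Theorem \ref{thm1}. Let $A(x),B(x)$ be independent solutions of $v''=xv$, and take
$$F=x-y^2,\qquad G=y,\qquad y(x,h)=\frac{A'+hB'}{A+hB},\qquad I=\ln(A+hB).$$
The function $(A'-yA)/(yB-B')$ is a Riccati first integral, and $I$ satisfies
$$\partial_h^2I+(\partial_hI)^2=0.$$

\begin{prop}
The equation $\partial_xy=x-y^2$ has no rational or Liouvillian first integral. For every choice of the parameter, $\int y\,dx$ has no telescoper with $L=1$ or $L=\partial_h$.
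\end{prop}

\begin{proof}
Every solution is the logarithmic derivative of an entire function, so an algebraic solution would be rational. For rational $y$, the function $y'+y^2$ is either bounded at infinity or grows at least like $x^2$, so it is not $x$. Hence there is no algebraic solution, and no rational first integral.

We claim that
\begin{equation}\label{eqairy}
DH-2yH=1
\end{equation}
has no rational solution. An irreducible $q\in\CC(x)[y]$ does not divide $Dq$, since its roots would otherwise be algebraic solutions. So $D$ raises the order of any pole along $q$, and a solution of \eqref{eqairy} must lie in $\CC(x)[y]$. If its leading term is $ay^d$, the left side has leading term $-(d+2)ay^{d+1}$, a contradiction.

Now a solution $R$ of \eqref{eqL} would give the solution $R/2$ of \eqref{eqairy}. A telescoper $\partial_hI=H\,\partial_hy$ would give the solution $H$, by \eqref{eqweight}. A telescoper $I=H$ would give the solution $\partial_yH$.
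\end{proof}

In this example $G=-\frac12F_y$, so $c=-\frac12$.

\section{Conclusion}

Along one transcendental solution, the structure theorem reduces to Ostrowski's lemma and a comparison of powers of $\partial_hy$ and of $2$. When a Liouvillian first integral exists, an integral is differentially algebraic exactly when it has a telescoper. Otherwise, the differentially algebraic integrands form a vector space in which those with a telescoper are a hyperplane, with complement $\CC\,\partial_yF$. A search for telescopers such as the one in \cite{Combot} can thus be extended to all differentially algebraic integrals by allowing the one additional unknown $c$ of equation \eqref{eqc}.

\end{document}
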